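\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newcommand{\cI}{{\cal I}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cN}{{\cal N}}
\newcommand{\ep}{\epsilon}
\newcommand{\cyc}{\sum_{\rm cyc}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\msb}{$\overline{\rm MS}$}

\begin{document}

\begin{center}
{\LARGE The two-loop gauge couplings of a general broken\\[3mm]
YM theory from the unitary gauge}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{6mm}
\centerline{\bf Abstract}
\vspace{3mm}
\noindent
We compute to two loops the relation between the gauge couplings of a
renormalizable, spontaneously broken YM theory and those of its unbroken
subgroup. The gauge group, the representations, the interactions and the heavy
masses are arbitrary. We work in the unitary gauge and in a constant magnetic
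field, where every graph reduces to mass derivatives of the scalar vacuum
integrals. The answer is a closed formula in the masses, charges and couplings
of the physical particles. It includes heavy fermions, cubic scalar couplings
and several breaking scales, which were excluded in the most general previous
result. For $SU(2)$ broken to $U(1)$ with massive fermions we give the physical
charge explicitly, and obtain the two-loop $\beta$-function from the photon
self-energy alone.

\newpage

In this note we determine, at two loops, how the low energy gauge couplings of a
broken YM theory depend on the heavy particles. Bimonte, Iengo and Lozano
\cite{bil} studied this question at one loop for $SU(2)$ broken to $U(1)$. They
showed that in the unitary gauge the photon self-energy alone gives both the
physical charge and the asymptotically free $\beta$-function (the coefficient
for a charged vector goes back to \cite{van}). The one-loop relation for a
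general theory is due to Weinberg and Hall \cite{wei}. At two loops there are
results for particular models: heavy quarks \cite{qcd}, other heavy matter
multiplets \cite{mat} and the Standard Model \cite{sm,mar}. The closest work to
ours is that of Martens \cite{mts}, who evaluated several thousand graphs in an
$R_\xi$ gauge as a first step towards a general formula. His result requires a
single heavy expectation value, no heavy fermions, no cubic term in the
potential and a restricted pattern of vector and scalar masses. We remove all
these restrictions. The general formula is eq.~\eqref{main}, with the two-loop
energy \eqref{E2} and the functions \eqref{ssv}, \eqref{vvs}, \eqref{vvv},
\eqref{ffs} and \eqref{ffv}. We are not aware of an earlier formula of this
generality. For the model of \cite{bil} it gives eq.~\eqref{gph}.

Several of our tools are well known. The use of a constant field to find the
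charge renormalization comes from \cite{sch}; it was applied to the spin of the
gluon in \cite{nie} and to two-loop QED in \cite{rit}. We classify the vacuum
graphs as is done for the general two-loop effective potential \cite{pot}. What
makes the general computation short is an interpolation formula,
eq.~\eqref{key}, which replaces the tensor reduction in the external field.

We consider a renormalizable theory with gauge group $G$, real scalars $\phi$
and fermions, in Euclidean dimension $d=4-2\ep$. A minimum $\phi=v$ of the tree
potential breaks $G$ to $H$, which need not be abelian. Particles are either
heavy or light. As usual in matching, we neglect the masses and dimensionful
self-couplings of the light ones. We assume that no light scalar is a singlet of
$H$, since the low energy couplings would otherwise be functions of that field.
We use the \msb\ scheme with an anticommuting $\gamma_5$.

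Let $\theta^a$ be the real antisymmetric generators acting on $\phi$, and
$g_{abc}$ the structure constants, both including the couplings. We choose them
so that $\theta^av\cdot\theta^bv=x_a\delta_{ab}$. In the unitary gauge
$\phi=v+h_ie_i$, where the $e_i$ are orthonormal mass eigenvectors orthogonal to
all the $\theta^av$. We add a background gauge field along a generator $Q$ of
$H$, with constant strength $F_{12}=B$, and call $D_\mu$ the background
covariant derivative. The interactions of the quantum fields are
\begin{align}
{\cal L}_{\rm int}={}&\tfrac16\lambda_{ijk}h_ih_jh_k
+\tfrac1{24}\lambda_{ijkl}h_ih_jh_kh_l
+g_{aij}A^a_\mu(D_\mu h)_ih_j+\tfrac12g_{abi}A^a_\mu A^b_\mu h_i\nonumber\\
&+\tfrac12A^a_\mu A^b_\mu\,\theta^ah\cdot\theta^bh
+g_{abc}(D_\mu A_\nu)^aA^b_\mu A^c_\nu
+\tfrac14(g_{abc}A^b_\mu A^c_\nu)^2\nonumber\\
&+\tfrac12\overline\Psi\big[h_k(Y^k_++i\gamma_5Y^k_-)
-i\slashed A^a(g^a_++\gamma_5g^a_-)\big]\Psi~,\label{lag}
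\end{align}
with $g_{aij}=e_i\cdot\theta^ae_j$ and $g_{abi}=2\,\theta^av\cdot\theta^be_i$.
Here $\Psi$ is a multiplet of Majorana fields with real diagonal masses $m_I$,
so a Dirac fermion counts twice. A massless chiral fermion is completed to a
Dirac one by a partner coupled only to the background, which adds only scaleless
integrals. Thus $Q$ acts on $\Psi$ without $\gamma_5$.

For the gauge bosons of $H$ we use the background Feynman gauge. Their ghosts
couple only to massless fields, and the Jacobian of the unitary gauge is
ultralocal, so neither contributes.

We define the coupling associated with $Q$ by writing the classical energy
density as $B^2/2g_0^2$. Let $E$ be the loop correction to this density,
expanded in $B$ before the loop integrations, and let a superscript $(2)$ denote
the coefficient of $B^2$. Under the same expansion all loops of the low energy
theory are scaleless. Its bare coupling is therefore
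\begin{equation}
\frac1{g_{{\rm eff},0}^2}=\frac1{g_0^2}+2E^{(2)}~.\label{def}
\end{equation}
This is the standard background field matching condition \cite{wei,abb}. The
background solves the classical field equations, so we are free to evaluate it
in the unitary gauge. Both sides are quadratic forms in $Q$, and they fix all
the couplings of $H$, including abelian kinetic mixing. If $H=U(1)$ and no light
particle is charged, $2E^{(2)}$ is the photon self-energy function at zero
momentum and $g_{\rm eff}$ is the physical charge $g_{ph}$ of \cite{bil}.

The two-loop graphs are of four kinds:
\begin{enumerate}
\item sunsets, in which three lines join two cubic vertices;
\item figure-eight graphs. Those containing vectors will be rewritten in terms
of cubic couplings and combined with the sunsets;
\item two tadpoles joined by a heavy neutral scalar;
\item two tadpoles joined by a vector. These vanish, because no vector can be
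formed from a constant $F_{\mu\nu}$.
\end{enumerate}
Take a complex basis in which both the masses and $Q$ are diagonal, with
$\bar\imath$ the conjugate of $i$. The symmetry factors then give
\begin{align}
E_2={}&-\tfrac1{12}\sum|\lambda_{ijk}|^2\,\cI
+\tfrac18\sum\lambda_{i\bar\imath j\bar\jmath}\,\cJ_i\cJ_j
-\sum_{k~{\rm heavy}}\frac{|\Theta_k|^2}{2x_k}\nonumber\\
&+\tfrac14\sum|g_{aij}|^2f_{SSV}+\tfrac14\sum|g_{abi}|^2f_{VVS}
+\tfrac1{12}\sum|g_{abc}|^2f_{VVV}\nonumber\\
&+\sum_\pm\sum|(Y^k_\pm)_{IJ}|^2f^\pm_{FFS}
+\sum_\pm\sum|(g^a_\pm)_{IJ}|^2f^\pm_{FFV}~.\label{E2}
\end{align}
The sums are unrestricted and $\Theta_k$ is the one-loop tadpole of $h_k$. In
each sunset we number the lines $1,2,3$ in the order of the subscript of $f$.
They have squared masses $(x_1,x_2,x_3)=(x,y,z)$ and incoming charges $q_i$,
with $q_1+q_2+q_3=0$. The symbols $\cI$ and $\cJ$ stand for the scalar sunset
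and the scalar loop in the field. We now compute all these quantities through
order $B^2$.

We begin with the propagators. Put $\pi_\mu=-iD_\mu$ and
$b_{\mu\nu}=iF_{\mu\nu}$, so that $[\pi_\mu,\pi_\nu]=qb_{\mu\nu}$ and
$\tr\,b^2=2B^2$. The scalar propagator is
$G=\int_0^\infty ds\,e^{-s(\pi^2+x)}$. We write $t_i=q_is_i$. After the proper
time integrations this becomes
\begin{equation}
t_i=-q_i\,\frac{\partial}{\partial x_i}~,
\end{equation}
acting on what stands to its right, with the three masses treated as
independent.

The vector kinetic operator is $O+x$, where $O=\pi^2+2qb-\pi\pi^T$ as a matrix
in the Lorentz indices. The commutator gives $(\pi^2+2qb)\pi=\pi\,\pi^2$. Hence
\begin{equation}
O\pi=0~,\qquad e^{-2tb}G\,\pi=\pi\,G~,\qquad
P\equiv(O+x)^{-1}=e^{-2tb}G+\frac1x\,\pi G\pi^T~.\label{prop}
\end{equation}
We call the two terms of $P$ its Feynman part and its longitudinal part. We take
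the vectors to be massive for now, and treat massless lines afterwards.

In the plane of the field, the scalar heat kernel at separation $\xi$ is
\cite{sch}
\[
\frac{qB}{4\pi\sinh tB}\,\exp\Big(-\frac{qB\,\xi^2}{4}\coth tB\Big)
\]
times a phase. The phases cancel in a sunset because the charges add to zero.
Let $J(x)$ and $I(x,y,z)$ be the values of $\cJ$ and $\cI$ at $B=0$. The proper
time integrand of $I$ is proportional to $U^{-d/2}e^{-\sum x_is_i}$, where
$U=s_1s_2+s_2s_3+s_3s_1$. After the Gaussian integration over $\xi$, the field
multiplies it by
\[
1-B^2\sum_iq_i^2\Big(\frac{s_i^2}6+\frac{s_i\,s_1s_2s_3}{3U}\Big)~.
\]
Writing $s_2s_3=U-s_1\partial U/\partial s_1$ and integrating by parts, we find
\begin{equation}
\cJ=\Big(1-\frac{B^2t^2}6\Big)J~,\qquad
\cI=I+\frac{B^2}d\sum_iq_i^2\Big(\frac23\,x_i\frac{\partial^3}{\partial x_i^3}
+\ep\,\frac{\partial^2}{\partial x_i^2}\Big)I~.\label{orb}
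\end{equation}

We also need coincidence limits. These are traces per unit volume, so they are
cyclic. Up to symmetric traceless terms of order $B^2$, which drop out of all
the contractions below,
\begin{gather}
\pi G\pi^T\to-\frac xd\,\cJ-\frac q2\,J\,b~,\qquad
P\to\frac Td-p\,b~,\nonumber\\
T=(d-1+4B^2t^2)\cJ~,\qquad p=2tJ+\frac{qJ}{2x}~.\label{coin}
\end{gather}

Let $\langle X\rangle$ be the matrix element, per unit volume, of an operator
$X$ on the three lines between the vertex states
$\int d^d\xi\,|\xi,\xi,\xi\rangle$. Thus $\cI=\langle\cG\rangle$ with
$\cG=G_1G_2G_3$. The relation $\pi_1+\pi_2+\pi_3=0$ holds next to either vertex,
though not elsewhere. Using it at the left vertex gives
\begin{equation}
W_3\equiv-\langle\pi_1\!\cdot\!\pi_2\,\cG\rangle
=\tfrac12\big[(z-x-y)\cI+\cJ_1\cJ_3+\cJ_2\cJ_3-\cJ_1\cJ_2\big]~,\label{W}
\end{equation}
and the right vertex gives the same value for
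$-\langle\cG\,\pi_1\!\cdot\!\pi_2\rangle$. We use the following abbreviations,
together with their cyclic permutations:
\begin{gather}
\tau_3=t_1-t_2~,\qquad\omega_3=(t_3-t_1)(t_3-t_2)~,\qquad
\Omega_3=\frac4d\,\omega_3W_3~,\nonumber\\
\Delta=x^2+y^2+z^2-2xy-2yz-2zx~,\nonumber\\
R=\Delta\,\cI+\cyc(x+y-z)\cJ_1\cJ_2~,\qquad
N_3=\frac{\Delta\,\cI+(x-y)(\cJ_1-\cJ_2)\cJ_3}z~.\label{abbr}
\end{gather}

The main step concerns the tensor integrals
$M_{ij}(\sigma)=\langle\pi_i^Te^{-2\sigma b}\,\cG\,\pi_j\rangle$, where $\sigma$
is any linear combination of the $t$'s. For distinct $i,j,k$ they are given by
\begin{equation}
M_{ij}(\sigma)=-\Big[1+\frac{4B^2}d(\sigma-t_i)(\sigma-t_j)\Big]W_k~.\label{key}
\end{equation}
To prove this, fix the proper times. Through order $B^2$, $M_{ij}$ is a
quadratic polynomial in $\sigma$. Its leading coefficient
$2\langle\pi_i^Tb^2\cG\pi_j\rangle$ already contains $B^2$, so rotational
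invariance at zero field makes it $-4B^2W_k/d$. At $\sigma=t_j$,
eq.~\eqref{prop} moves $\pi_j$ through $\cG$ and gives $-W_k$. At $\sigma=t_i$,
its adjoint moves $\pi_i$ and again gives $-W_k$. These three values determine
the polynomial, the case $t_i=t_j$ following by continuity. The diagonal
integrals follow from $M_{ii}=-M_{ij}-M_{ik}$.

The longitudinal parts also produce numerators quadratic in the $\pi_i^2$. When
a propagator is cancelled the graph factorizes, and cyclicity gives
$\langle\pi_1^2G_2G_3\rangle=-(y+z)\cJ_2\cJ_3$. Partial fractions then work as
at zero field:
\begin{align}
\langle(\pi_1^2-\pi_2^2)^2\cG\rangle&=(x-y)^2\cI
+\big[(x-y)(\cJ_1-\cJ_2)-z(\cJ_1+\cJ_2)\big]\cJ_3~,\label{r1}\\
\langle\pi_1\!\cdot\!\pi_2\;\cG\;\pi_1\!\cdot\!\pi_2\rangle
&=\tfrac14R+xy\,\cI-(x\cJ_1+y\cJ_2)\cJ_3~.\label{r2}
\end{align}

We can now evaluate the graphs with scalars and vectors. Their figure-eight is
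$\frac12\sum|\theta^ae_i|^2T_a\cJ_i$. The $e_j$ and the $\theta^bv/\sqrt{x_b}$
form an orthonormal basis, so
\[
|\theta^ae_i|^2=\sum_j|g_{aij}|^2+\sum_{b~{\rm heavy}}\frac{|g_{abi}|^2}{4x_b}~.
\]
We assign the first term to $f_{SSV}$ and the second to $f_{VVS}$.

The $SSV$ vertex is $\pi_1-\pi_2$. The Feynman part of the vector gives
\begin{equation}
-(4M_{12}+M_{13}+M_{23})(t_3)=4W_3+W_1+W_2+4B^2\Omega_3~,\label{ssvF}
\end{equation}
and the longitudinal part gives \eqref{r1} divided by $z$. The sunset enters the
energy with a minus sign, so
\begin{equation}
\boxed{f_{SSV}=-N_3+\cJ_1\cJ_2+(\cJ_1+\cJ_2)(T_3-\cJ_3)-4B^2\Omega_3}\label{ssv}
\end{equation}

The $VVS$ sunset is $Z_3=\langle P_1\!\cdot\!P_2\,G_3\rangle$, where
$P_1\!\cdot\!P_2=P_{1\mu\nu}P_{2\mu\nu}$. Its four terms are
$(d+4B^2\tau_3^2)\cI$, $M_{11}(t_2)/x$, $M_{22}(t_1)/y$, and \eqref{r2} divided
by $xy$. Since $M_{11}(t_2)=-x\cI+\cJ_2\cJ_3+B^2\Omega_2$, we get
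\begin{gather}
Z_3=(d-1)\cI+\frac R{4xy}
+B^2\Big(4\tau_3^2I+\frac{\Omega_2}x+\frac{\Omega_1}y\Big)~,\nonumber\\
\boxed{f_{VVS}=-Z_3+\frac{\cJ_3}4\Big(\frac{T_1}y+\frac{T_2}x\Big)}\label{vvs}
\end{gather}

We turn to the graphs made only of vectors. The cubic vertex is
\[
\Gamma_{\mu\nu\rho}=\delta_{\mu\nu}(\pi_1-\pi_2)_\rho
+\delta_{\nu\rho}(\pi_2-\pi_3)_\mu+\delta_{\rho\mu}(\pi_3-\pi_1)_\nu~.
\]
Next to the vertex state it obeys the Ward identity
\begin{equation}
\Gamma_{\mu\nu\rho}\,\pi_{1\mu}=O_{3\,\nu\rho}-O_{2\,\rho\nu}~.\label{ward}
\end{equation}
The field dependent terms match because
$[\pi_{1\rho},\pi_{1\nu}]=(q_2+q_3)b_{\nu\rho}$.

Let $X_0$ be the sunset with three Feynman parts. Let $X_1$ have line 1
longitudinal, and $X_{12}$ lines 1 and 2 longitudinal, with full propagators on
the other lines. Three longitudinal parts give zero, by \eqref{ward} and
$O\pi=0$. By inclusion and exclusion the sunset is therefore
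$X_0+\cyc(X_1-X_{12})$.

In $X_0$, the square of the first term of $\Gamma$ is $d+4B^2\tau_3^2$ acting on
\eqref{ssvF}. The interference of the first two terms is
$2(2M_{12}+2M_{23}-M_{13})$ at $\sigma=t_1-t_2+t_3$. Summing cyclically,
\begin{equation}
X_0=\cyc\Big\{6(d-1)W_3+B^2\Big[(4d-6)\Omega_3
+4\tau_3^2\Big(\frac{4(d-2)}dW_3+W_1+W_2\Big)\Big]\Big\}~.
\end{equation}

For the other two terms we use \eqref{ward} at both vertices, together with
$OP=1-xP$ and $OPO=O-x+x^2P$:
\begin{align*}
xX_1&=\big\langle G_1\big[(y-z)^2P_2\!\cdot\!P_3+(O_3-z+2y)\!\cdot\!P_2
+(O_2-y+2z)\!\cdot\!P_3\big]\big\rangle~,\\
xyX_{12}&=\big\langle\pi_2^T\,G_1G_2\,(O_3-z+z^2P_3)\,\pi_2\big\rangle~.
\end{align*}
In $O_3$ we replace $\pi_3$ by $-\pi_1-\pi_2$ at each vertex and use
\eqref{coin}. This gives
\begin{align*}
\langle G_1O_3\!\cdot\!P_2\rangle
&=-x\cJ_1T_2+\Big(\frac xd\cJ_1T_2+B^2q_1J_1p_2\Big)
+\cJ_1(-yT_2+4B^2q_2p_2)+4B^2q_3J_1p_2\\
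&=-\Big(\frac{d-1}d\,x+y\Big)\cJ_1T_2-3B^2q_1J_1p_2~.
\end{align*}
The four terms come from $\pi_1^2$, $-\pi_1\pi_1^T$, $\pi_2^2$ and $2q_3b$. The
term $-\pi_2\pi_2^T$ drops out because $\pi_2^TP_2\pi_2=\pi_2^2/y$ is local. The
same formula applies to $X_{12}$ with $T_2\to-y\cJ_2$ and $p_2\to q_2J_2/2$,
except that $-\pi_2\pi_2^T$ now adds $-y^2\cJ_1\cJ_2$. The rest of $X_{12}$
follows from \eqref{key} and \eqref{r2}. We obtain
\begin{align}
X_1&=\frac{(y-z)^2}xZ_1+\frac{\cJ_1}x\Big[(y-z)(T_2-T_3)
-\frac{d-1}d\,x\,(T_2+T_3)-3B^2q_1(p_2+p_3)\Big]~,\\
X_{12}&=\frac{zR}{4xy}+\frac{d-1}d\cJ_1\cJ_2
+\frac{B^2}{xy}\Big(z^2\Omega_3-\frac32q_1q_2J_1J_2\Big)~.
\end{align}

The quartic vertex has three contractions. Two of them give
$\frac14\sum|g_{abc}|^2$ times $T_1T_2$ and $-T_1T_2/d-2B^2p_1p_2$. The third,
absent at zero field, is $-\frac12B^2g_{abe}g_{cde}p^{ab}p^{cd}$, where $p^{ab}$
is the antisymmetric matrix with eigenvalues $p$. The Jacobi identity turns it
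into $-B^2\sum|g_{abc}|^2p_1p_2$. Hence
\[
f_{VVV}=\cyc\Big(\frac{d-1}dT_1T_2-6B^2p_1p_2-X_1+X_{12}\Big)-X_0~.
\]

This sum simplifies. The terms containing $p_i$, together with the last term of
$X_{12}$, add up to $-24B^2\cyc t_1t_2J_1J_2$. The terms in $R$ combine through
$\cyc[z^2-(x-y)^2]=-\Delta$. Finally, at zero field the integrand of $W_3$ is
that of $I$ times $d\,s_3/2U$, and charge conservation implies
$\cyc s_3\tau_3^2=U\sum q_it_i$. Therefore
\begin{equation}
\cyc\tau_3^2W_3=\frac d2\sum_iq_it_i\,I~.\label{id}
\end{equation}
The result, for three arbitrary masses, is
\begin{equation}
\boxed{\begin{aligned}
f_{VVV}={}&-\frac{\Delta R}{4xyz}+(d-1)\cyc\big[(d-3)\cJ_1\cJ_2-N_3\big]\\
&+B^2\cyc\Big\{-\Big[4(d-1)+\frac\Delta{xy}\Big]\Omega_3-8(d-2)q_3t_3I
+4\Big[z-\frac{(x-y)^2}z\Big]\tau_3^2I\\
&\qquad-\frac{4(x-y)}z(t_1^2J_1-t_2^2J_2)J_3
+\big[4(d-2)(t_1^2+t_2^2)-16t_1t_2\big]J_1J_2\Big\}
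\end{aligned}}\label{vvv}
\end{equation}

For the fermions put $\Sigma=\frac12b_{\mu\nu}\gamma_\mu\gamma_\nu$, so that
$\Sigma^2=B^2$ and $e^{t\Sigma}\gamma\,e^{-t\Sigma}=e^{-2tb}\gamma$. With line 2
traversed backwards, the propagators are
\[
S_1=(m_1-i\slashed\pi_1)e^{-t_1\Sigma}G_1~,\qquad
S_2=G_2(m_2+i\slashed\pi_2)e^{t_2\Sigma}~.
\]
Let $\tr'$ be the Dirac trace divided by 4. This factor compensates the $1/2$ of
second order perturbation theory and the $1/2$ of a Majorana loop, so
\[
f^+_{FFS}=\langle\tr'(S_1S_2)\,G_3\rangle~,\qquad
f^+_{FFV}=-\langle\tr'(\gamma_\alpha S_1\gamma_\beta S_2)\,
P_{3\alpha\beta}\rangle~.
\]
Anticommuting $\gamma_5$ shows that $f^-$ is $f^+$ with $m_2\to-m_2$. Terms with
a single $\gamma_5$ could only give $F\tilde F$, which is zero for our
background.

The matrix $\Sigma$ anticommutes with $\gamma_1,\gamma_2$ and commutes with the
other $\gamma$'s. If $\Pi$ projects on those other $d-2$ directions, then
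\[
u_{\mu\nu}\equiv\tr'(\gamma_\mu e^{-t_1\Sigma}\gamma_\nu e^{t_2\Sigma})
=\big(e^{-(t_1+t_2)b}\big)_{\mu\nu}+\tfrac12B^2\tau_3^2\,\Pi_{\mu\nu}~.
\]
Eq.~\eqref{key} at $\sigma=(t_1+t_2)/2$ now gives
\begin{equation}
\boxed{f^+_{FFS}=m_1m_2\,\cI^F-W^F}\label{ffs}
\end{equation}
where we define
\[
\cI^F=\big(1+\tfrac12B^2\tau_3^2\big)\cI~,\qquad
W^F=\Big(1-\frac\ep dB^2\tau_3^2\Big)W_3~,\qquad
\cJ^F=\big(1+\tfrac12B^2t^2\big)\cJ~.
\]

For the Feynman part of the vector we need the two contractions
\begin{align*}
(e^{-2t_3b})_{\alpha\beta}\,u_{\alpha\beta}
&=d+B^2\big(4\omega_3+\tfrac d2\tau_3^2\big)~,\\
(e^{-2t_3b})_{\alpha\beta}\,\tr'(\gamma_\alpha\gamma_\mu e^{-t_1\Sigma}
\gamma_\beta\gamma_\nu e^{t_2\Sigma})
&=(2-d)u_{\mu\nu}-4B^2\omega_3\Pi_{\mu\nu}~.
\end{align*}
The second follows by writing $e^{-2t_3b}\gamma$ as a conjugation and using
\[
\gamma_\alpha\gamma_\mu e^{a\Sigma}\gamma_\alpha
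=(2-d)\gamma_\mu e^{a\Sigma}+4a\,(\Pi\gamma)_\mu\Sigma+O(B^3)~.
\]
In the longitudinal part we use
$-i\slashed\pi_3=S_1^{-1}-S_2^{-1}-(m_1-m_2)$ at both vertices. Up to scaleless
terms, this turns $-\tr'(\slashed\pi_3S_1\slashed\pi_3S_2)$ into
$\tr'[(m_1-m_2)^2S_1S_2+(m_1-m_2)(S_1-S_2)]$. Altogether,
\begin{equation}
\boxed{\begin{aligned}
f^+_{FFV}={}&-m_1m_2\big(d\,\cI^F+4B^2\omega_3I\big)
-(d-2)\big(W^F+B^2\Omega_3\big)\\
&+\frac{m_1-m_2}z\Big[(m_1-m_2)f^+_{FFS}+(m_1\cJ_1^F-m_2\cJ_2^F)\cJ_3\Big]
\end{aligned}}\label{ffv}
\end{equation}
The tadpole is read directly from \eqref{lag}:
\begin{equation}
\Theta_k=\tfrac12\sum_i\lambda_{i\bar\imath k}\cJ_i
+\tfrac12\sum_ag_{a\bar ak}T_a-2\sum_I(Y^k_+)_{II}\,m_I\cJ_I^F~.\label{tad}
\end{equation}

These formulae also cover massless lines. In dimensional regularization one
discards the non-integer powers of the vanishing mass. Thus $J$ and all its
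derivatives are zero for that line, and the derivatives of $I$ are those of its
regular part.

A gauge boson of $H$ has $g_{abi}=0$, and its other cubic couplings connect only
particles of equal mass. For such a line 3, {\it one first sets $x=y$ (or
$m_1=m_2$) in the explicit coefficients and then lets $z\to0$}, so that
$\Delta/z\to-4x$. Indeed, at equal masses the longitudinal contributions
\eqref{r1}, $X_3$ and the second line of \eqref{ffv} vanish or are proportional
to $\cJ_3$. What remains is the graph with the Feynman gauge propagator, as
required.

It remains to renormalize. Put
\[
K(x)=-J'(x)=\frac{\Gamma(\ep)}{16\pi^2}
\Big(\frac{e^{\gamma_E}\mu^2}x\Big)^\ep~,\qquad J=-\frac{xK}{1-\ep}~.
\]
The one-loop energy is $-\frac12\int ds/s$ of the scalar heat kernel times a
spin factor. This factor is $1$ for a real scalar, $-2\cosh tB$ for a Majorana
fermion and $\tr\,e^{-2tb}-1$ for a real massive vector. Hence
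$2E_1^{(2)}=\sum_nc_nq_n^2K(x_n)$, summed over the heavy fields, with
\[
c_S=\frac16~,\qquad c_F=\frac23~,\qquad c_V=\frac{d-25}6~.
\]

So far the masses are bare. From now on $x_n$ is the tree level squared mass, at
the minimum of the tree potential, as a function of the \msb\ parameters. The
bare one is $x_n(1+\gamma_n/2\ep)$, where $\gamma_n=d\log x_n/d\log\mu$ follows
from the known one-loop $\beta$-functions \cite{rge}. The substitution
multiplies $K(x_n)$ by $1-\gamma_n/2$. The charges are not renormalized, and the
two inverse squared couplings in \eqref{def} differ from their \msb\ values by
pure poles. We thus arrive at the general two-loop relation
\begin{equation}
\boxed{\frac1{g_{\rm eff}^2(\mu)}=\frac1{g^2(\mu)}+
\Big[\sum_nc_nq_n^2\Big(1-\frac{\gamma_n}2\Big)K(x_n)
+2E_2^{(2)}\Big]_{\ep^0}}\label{main}
\end{equation}
where $[\dots]_{\ep^0}$ is the constant term of the Laurent expansion.

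No new integral is needed to evaluate \eqref{main}. All our coefficients are
regular at $d=4$, so the known expansion of $I$ \cite{fjj} suffices. Omitting a
factor $1/16\pi^2$ per loop in intermediate formulae, it reads
\begin{gather}
I=-\frac{\sum_ix_iK(x_i)^2}{2(1-\ep)(1-2\ep)}+\hat I+O(\ep)~,\qquad
\hat I=\frac14\cyc(x+y-z)\log^2\frac xy-\frac\Delta2\,C~,\nonumber\\
C=\int_0^1\frac{d\alpha}{\alpha x+(1-\alpha)y-\alpha(1-\alpha)z}\,
\log\frac{\alpha x+(1-\alpha)y}{\alpha(1-\alpha)z}~.\label{Iexp}
\end{gather}
The integral also obeys the differential equation \cite{fjj}
\begin{equation}
\Delta\,\partial_xI=(d-3)(x-y-z)I+J_1'\big[(x-y+z)J_2+(x+y-z)J_3\big]
-(d-2)J_2J_3~.\label{ode}
\end{equation}
It follows that the derivatives close on $C$ and logarithms:
\begin{align}
2\,\partial_x\hat I&=\log\frac xy\,\log\frac xz-(x-y-z)C~,\nonumber\\
\Delta\,\partial_xC&=-(x-y-z)C+\frac{x+y-z}x\log\frac xy
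+\frac{x-y+z}x\log\frac xz~.\label{der}
\end{align}

For a massless line, \eqref{ode} with the $J$ of that line set to zero gives the
derivatives recursively, provided the other two masses differ. If they are
equal, the integrals are products of $\Gamma$-functions. Let
$I_{abc}=(-\partial_x)^a(-\partial_y)^b(-\partial_z)^cI$, take $x=y=1$ as the
unit of mass, and put $\cN=K(1)^2/(1-\ep)$. Then, with $(\cdot)_n$ the rising
factorial,
\begin{equation}
I_{abc}\big|_{z=0}=\cN\,\frac{(-1)^c\,c!\,(\ep)_{a+c}(\ep)_{b+c}}
{(\ep)_c\,(a+b+c-1+2\ep)_{c+1}}~.\label{gam}
\end{equation}

We now apply \eqref{main} to the model of \cite{bil}. This is $SU(2)$ with an
adjoint Higgs, potential $\frac\lambda4(\Phi^2-v^2)^2$ and $n_f$ Dirac doublets
of masses $m_f$. Put
\[
M_W^2=g^2v^2~,\qquad r=\frac{m_H^2}{M_W^2}=\frac{2\lambda}{g^2}~,\qquad
w_f=\frac{M_W^2}{m_f^2}~,\qquad L=\log\frac{M_W^2}{\mu^2}~.
\]
Every sunset has two equal masses. For $x=y=1$ we define $\ell=\log z$,
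$\Lambda=\ep\cN$ and
\begin{equation}
\rho(z)=\frac{C(1,1,z)-\ell}{4-z}~,\qquad
\eta(z)=\frac{6\rho(z)-1-\ell}{4-z}~,
\end{equation}
both of which are regular at $z=4$. Up to $O(\ep)$, eqs.~\eqref{Iexp} and
\eqref{der} give
\begin{align*}
I_{100}&=\tfrac12(\cN-zC)~,&I_{001}&=\tfrac12[z^{-2\ep}\cN-\ell^2+(z-2)C]~,\\
I_{200}&=\Lambda-\ell-2\rho~,&I_{002}&=(\Lambda-2\ell-2\rho)/z~,\\
I_{300}&=\Lambda+1-\ell-\eta~,&I_{003}&=(\Lambda+2-2\ell-6\rho+2\eta)/z^2~,\\
I_{110}&=\ell+(2-z)\rho~,&I_{101}&=\rho~.
\end{align*}

The graphs $WW\gamma$ and $WWh$ have charges $(1,-1,0)$, the graph $ff\gamma$
has $(\frac12,-\frac12,0)$, and $ffW$ has $(\frac12,\frac12,-1)$. The main
intermediate quantities are
\begin{align*}
WW\gamma:\quad&\cI^{(2)}=\frac{2(\ep^2-2\ep-2)}{3d(1+2\ep)}\Lambda~,\qquad
\Omega_1=\Omega_2=-\frac{4\Lambda}d~,\qquad
\Omega_3=-\frac{2\Lambda}{d(1+2\ep)}~,\\
WWh:\quad&\cI^{(2)}=\frac{\ell+\eta-\Lambda}3~,\qquad
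\Omega_1=\Omega_2=z(\ell+2\rho)-(1+z)(\Lambda+\tfrac12)~,\\
ffW:\quad&\cI^{(2)}=\frac{\ell-\eta-\Lambda}{12}
+\frac{3\ell+2\eta-\Lambda}{6z}~,\\
&\Omega_3=\Big(\frac18-\frac2z\Big)(\Lambda+\tfrac12)
+\Big(\frac3z-\frac14\Big)\ell+\Big(\frac2z-\frac12\Big)\rho~.
\end{align*}
With $M_W$ as the unit, $\Lambda$ equals $\Lambda_W=1/\ep+1-2L$. With $m_f$ as
the unit, it equals $\Lambda_f=\Lambda_W+2\log w_f$. The contributions to
$2E_2^{(2)}/g^2$, per doublet in the last two lines, are
\begin{align}
WW\gamma:\quad&f_{VVV}^{(2)}=\tfrac{29}3\Lambda_W-\tfrac53~,\nonumber\\
WWh:\quad&4M_W^2f_{VVS}^{(2)}=-\tfrac{62}3\Lambda_W+\tfrac43+3r-4\log r
+18r\rho(r)-4\eta(r)~,\nonumber\\
{\rm tadpoles}:\quad&21r(\Lambda_W-\log r)+2r+(84\Lambda_W-48)/r~,\nonumber\\
ff\gamma:\quad&2f^{+(2)}_{FFV}=-\tfrac34\Lambda_f+\tfrac{31}{24}~,\nonumber\\
ffW:\quad&4f^{+(2)}_{FFV}=-\tfrac{17}6\Lambda_f+\tfrac7{12}+\tfrac{11}3\log w_f
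+\frac6{w_f}\big[\log w_f-1+(2-w_f)\rho(w_f)\big]~.\label{list}
\end{align}

The one-loop running is given by $\beta_{g^2}=(-14+\frac43n_f)g^4$,
$\beta_\lambda=22\lambda^2-24\lambda g^2+12g^4$ and
$d\log(\lambda v^2)/d\log\mu=10\lambda-12g^2$. Hence
$\gamma_W=-g^2(2+6r+24/r-\frac43n_f)$, while $\gamma_f=-9g^2$. The mass
counterterms in \eqref{main} therefore add to \eqref{list} the amount
\[
-\Big(1+3r+\frac{12}r-\frac23n_f\Big)\Big(\frac7\ep-7L+\frac23\Big)
+3\sum_f\Big(\frac1\ep-L+\log w_f\Big)~.
\]
All the poles that depend on mass ratios cancel. The remaining one is
$-(18-\frac{49}{12}n_f)g^2/\ep$. Since $g_{ph}$ is finite, this pole must be
cancelled by $1/g_0^2$, which requires
\begin{equation}
\beta(g)=-\frac{g^3}{16\pi^2}\Big(7-\frac23n_f\Big)
-\frac{g^5}{(16\pi^2)^2}\Big(36-\frac{49}6n_f\Big)~.
\end{equation}
This is the value known from the symmetric phase \cite{rge}, where the gauge
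fields and the scalars give $136/3-28/3=36$. So the mechanism found in
\cite{bil} persists at two loops.

The finite parts give the physical charge:
\begin{equation}
\frac1{g_{ph}^2}=\frac1{g^2}+\frac1{16\pi^2}
\Big[7L-\frac23-\frac23\sum_f\log\frac{m_f^2}{\mu^2}\Big]
+\frac{g^2}{(16\pi^2)^2}\Big[\kappa_B(r)+\sum_f\kappa_F(w_f)\Big]~,\label{gph}
\end{equation}
where
\begin{align*}
\kappa_B(r)&=\Big(29-21r-\frac{84}r\Big)L-12+24r+\frac{28}r
-(4+21r)\log r+18r\rho(r)-4\eta(r)~,\\
\kappa_F(w)&=-\frac L2-\frac{91}{72}-\frac12\log w
+\frac6w\big[\log w-1+(2-w)\rho(w)\big]~.
\end{align*}
The right hand side is independent of $\mu$ to this order. The one-loop constant
$-2/3$ agrees with \cite{wei,mar}; it appears with the opposite sign in
\cite{bil}.

The finite parts can be compared with known special cases. For a Dirac fermion
of an unbroken simple group, \eqref{ffv} and \eqref{gam} give the two-loop
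constant $T_F(\frac{13}3C_F-\frac{32}9C_A)$ at $\mu=m$, in agreement with
\cite{qcd}. For an $SU(2)$ doublet this is $-139/72$. A doublet much heavier
than the $W$ must give the same number in \eqref{gph}. It does: inserting
$\rho(w)=\frac12(1-\log w)+w(\frac7{36}-\frac16\log w)+\dots$ gives
$\kappa_F\to-\frac{139}{72}-\frac12\log(m_f^2/\mu^2)$.

The Standard Model tests the graphs with three massive lines. For $x=y=1$ and
charges $(1,-1,0)$, after $\eta$ and $C$ are expressed through $\rho$, the
coefficients of $\rho(z)$ in our functions at order $B^2$ are
\[
\begin{array}{ccccc}
f_{VVV}&f_{VVS}&f^+_{FFS}&f^+_{FFV}&f^-_{FFV}\\[1mm]
-\dfrac92(3z^2-4z+4)\quad&\dfrac{9z}2-\dfrac6{4-z}\quad&1-z\quad
&\dfrac{6(2-z)}{4-z}\quad&-6~.
\end{array}
\]
The function used in \cite{mar} is $F(1,z)=(4-z)^2[z\rho/2-(1+\ell)/3]$. With
the Standard Model couplings, these five entries reproduce the coefficients of
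$F(W,Z)$ and $F(W,h)$ in eq.~(2.14) of that paper, and those of $F(t,h)$ and
$F(t,Z)$ in its eq.~(2.16). They were obtained there in the Landau gauge.

We close with a supersymmetric test involving three different masses and three
arbitrary charges. Take $N=4$ YM at a generic point of its Coulomb branch, with
$10-d$ adjoint scalars as in dimensional reduction. This theory has light
singlets, but the graphs are still given by our functions, and its gauge kinetic
term should receive no correction. Consider three roots adding to zero. In units
of $|g_{abc}|^2$, the sums over the physical scalars are
$\sum|g_{aij}|^2=9-d+\Delta/4xy$ and $\sum|g_{abi}|^2=-\Delta/z$. When bosons
and fermions are added, the inverse powers of the masses cancel, and so do the
terms without an explicit $B^2$. What is left is $\frac1{12}|g_{abc}|^2B^2$
times
\[
\cyc\Big\{\chi_3W_3-\frac{z-x-y}2\,\chi_3I
+\big[36(t_1^2+t_2^2)-24t_1t_2\big]J_1J_2+\frac{288}d\,\tau_3^2W_3\Big\}~,
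\]
where $\chi_3=-36(\tau_1^2+\tau_2^2)-48\tau_3^2$. By the Leibniz rule applied to
\eqref{W}, the first three terms add up to $-144\sum q_it_iI$. By \eqref{id},
the last one is $+144\sum q_it_iI$. The contribution therefore vanishes for all
masses and charges, and for every $d$.

\end{document}
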